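\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}
\newcommand{\MAlg}{\mathrm{MAlg}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{Elementary equivalence for full groups of ergodic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which properties of an ergodic non-singular equivalence relation can be expressed by a first-order sentence about its full group: they are exactly the orbit equivalence invariant properties that are definable in second-order arithmetic. In particular, the theory of the full group determines the cost, and a single sentence recognises the hyperfinite measure-preserving relation. We deduce that the first-order version of Dye's reconstruction theorem is independent of ZFC.
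\end{abstract}

A countable group acting ergodically on a standard probability space $(X,\mu)$ by non-singular transformations defines an orbit equivalence relation $\RR$. The transformations that keep every point in its own orbit form the full group $[\RR]$. Dye's reconstruction theorem \cite{Dye}, \cite[\S 384]{Fremlin} says that this abstract group is a complete invariant: two ergodic relations are orbit equivalent iff their full groups are isomorphic. So every invariant of $\RR$ is in principle an algebraic invariant of $[\RR]$.

The theorem does not say how to read a given invariant off the group law. The strictest way of doing so is by first-order sentences, in which one may only multiply, invert and quantify over group elements. Two groups satisfying the same sentences are called elementarily equivalent. This leads to the problem of classifying full groups up to elementary equivalence, and in particular of deciding the following first-order version of Dye's theorem.
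\begin{quote}
$(*)$\quad Any two ergodic equivalence relations whose full groups are elementarily equivalent are orbit equivalent.
\end{quote}

The known ways of telling full groups apart are mostly topological. In the probability measure-preserving (pmp) case, Kittrell and Tsankov \cite{KT} related the number of topological generators of $[\RR]$ to the cost of $\RR$, and Le Ma\^itre \cite{LM} showed that this number exceeds the integer part of the cost by one. Topological generation involves words of unbounded length, so these results do not say whether, for instance, free actions of $\mathbb F_2$ and $\mathbb F_3$ can have elementarily equivalent full groups. On the logical side, the reconstruction methods of Rubin \cite{Rubin} and Fremlin \cite{Fremlin} recover the measure algebra by first-order formulas. The closest results we know concern homeomorphism groups. Kim, Koberda and de la Nuez Gonz\'alez \cite{KKN} proved that a compact connected manifold is determined by the theory of its homeomorphism group, and Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal \cite{HKNR} showed that for non-compact manifolds the answer depends on set theory. We are not aware of an earlier treatment of the question for full groups.

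Our main result, proved in ZFC, describes exactly what first-order sentences can express. Call a property of ergodic equivalence relations \emph{analytical} if it can be stated without parameters by quantifying over integers and sets of integers (cf.\ definition \ref{analytical}). This allows quantification over points, Borel sets, Borel maps and measures.

\begin{thm}\label{thethm}
Let $P$ be a property of ergodic non-singular equivalence relations which is invariant under orbit equivalence. Then $P$ is analytical iff there is a sentence $\phi$ in the language of groups such that, for every ergodic non-singular $\RR$,
$$[\RR]\models\phi\iff \RR\text{ has }P.$$
\end{thm}

Together with Gaboriau's computation of the cost of free groups \cite{Gab}, this gives:

\begin{cor}\label{corcost}
Ergodic pmp equivalence relations with elementarily equivalent full groups have the same cost. In particular, if $m\neq n$, the full groups of free ergodic pmp actions of $\mathbb F_m$ and $\mathbb F_n$ are never elementarily equivalent.
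\end{cor}

For explicitly given relations, one sentence is enough to reconstruct the relation.

\begin{cor}\label{corbern}
Let $\Gamma$ be an infinite finitely presented group. There is a sentence which holds in the full group of an ergodic relation $\RR$ iff $\RR$ is orbit equivalent to the Bernoulli shift of $\Gamma$ on two equally likely symbols.
\end{cor}

For $\Gamma=\Z$, this sentence characterises the ergodic hyperfinite pmp relation. For arbitrary relations, theorem \ref{thethm} lets us settle the status of $(*)$.

\begin{thm}\label{indep}
If ZFC is consistent, then $(*)$ is independent of ZFC. More precisely:
\begin{enumerate}[(i)]
\item if $V=L$, then $(*)$ holds;
\item if all projective sets have the Baire property, then there are continuum many free ergodic pmp actions of $\mathbb F_2$ which are pairwise not orbit equivalent and whose full groups are all elementarily equivalent.
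\end{enumerate}
\end{thm}

All these statements concern $[\RR]$ as an abstract group in classical logic. We prove nothing about its theory as a metric group in continuous logic.

Section \ref{defnot} fixes the terminology and states the results that we quote. In section \ref{towers} we use towers to define the integers inside the full group, along with the powers of an aperiodic element. Section \ref{theproof} shows that two elements of the full group suffice to put coordinates on $X$, and derives the results above.

\section{Definitions and notations}\label{defnot}

We write $\N=\{1,2,\ldots\}$. Probability spaces are standard and non-atomic, and we identify sets or maps that agree almost everywhere. The \textbf{measure algebra} $\MAlg$ of $(X,\mu)$ is the complete Boolean algebra of Borel sets modulo null sets.

A countable Borel equivalence relation $\RR$ on $(X,\mu)$ is \textbf{non-singular} if the saturation of every null set is null. It is \textbf{ergodic} if moreover every saturated Borel set is null or conull; so our ergodic relations are always non-singular. A \textbf{partial isomorphism} of $\RR$ is a Borel bijection between two Borel sets whose graph lies in $\RR$, and those from $X$ onto $X$ form the \textbf{full group} $[\RR]$. By the Feldman--Moore theorem \cite{FM}, countably many elements of $[\RR]$ generate $\RR$. Two relations are \textbf{orbit equivalent} if a Borel bijection between conull sets carries one relation to the other and one measure class to the other. An ergodic relation has at most one invariant probability measure in its measure class, so in the pmp case this is the usual notion.

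The \textbf{support} of $g\in[\RR]$ is $\supp g=\{x:gx\neq x\}$. We denote by $\per_g(x)\in\N\cup\{\infty\}$ the cardinality of the $g$-orbit of $x$, and call $g$ \textbf{periodic} or \textbf{aperiodic} when $\per_g$ is almost everywhere finite or almost everywhere infinite. The following facts are standard.

\begin{prop}\label{basic}
Let $\RR$ be ergodic and let $A,B$ be non-null sets.
\begin{enumerate}[(i)]
\item Some partial isomorphism of $\RR$ maps a non-null subset of $A$ into $B$.
\item For every $n\in\N$, there is $g\in[\RR]$ with $\per_g=n$ on $A$ and $g=\mathrm{id}$ outside $A$.
\item If each of $f_1,\ldots,f_r\in[\RR]$ moves every point of $A$, then $A$ has a non-null subset $D$ which is disjoint from $f_1D,\ldots,f_rD$.
\end{enumerate}
\end{prop}
\begin{proof}
Item (i) follows from ergodicity and the Feldman--Moore theorem. Cutting a non-null set into $n$ non-null pieces and applying (i) repeatedly, we find inside it $n$ disjoint non-null sets related by partial isomorphisms. These can be permuted cyclically, and (ii) follows by exhaustion. For (iii), let $(B_j)$ be a countable family of Borel sets which separates points and is closed under complements. The sets $B_j\setminus f_1\inv B_j$ cover $A$, and each is disjoint from its image under $f_1$. Intersect $A$ with a suitable one and repeat with $f_2,\ldots,f_r$.
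\end{proof}

Almost every class of an ergodic relation is infinite. Such a relation contains an aperiodic hyperfinite subrelation, and an aperiodic Borel automorphism has a countable generating partition. We will use these two results in the following combined form.

\begin{thm}[see \cite{JKL}, lemma 3.25 and theorem 5.4]\label{generator}
If $\RR$ is ergodic, there are an aperiodic $T\in[\RR]$ and a Borel map $f:X\to\N$ such that $x\mapsto(f(T^ix))_{i\in\Z}$ is injective on a conull set.
\end{thm}

By \textbf{second-order arithmetic} we mean the structure $(\N,\mathcal P(\N),+,\times,\in)$. Let $Y=\N^\Z$. We represent by subsets of $\N$, in the usual way, the points of $Y$, its Borel subsets (by Borel codes), its Borel partial maps (by codes for their graphs), its Borel probability measures (by their values on cylinders), and sequences of such objects. Being a code for one of these objects is expressible in second-order arithmetic, and so are the statements $y\in B$, $\gamma(y)=z$ and $\nu(B)<q$; see \cite[ch.~25]{Jech} for Borel codes. The last statement says that $B$ is contained in an open set of measure less than $q$.

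\begin{df}\label{analytical}
A \textbf{presentation} is a subset $c$ of $\N$ which codes a non-atomic probability measure $\nu_c$ on $Y$ and a sequence of Borel automorphisms of $Y$ generating an ergodic relation $\RR_c$ on $(Y,\nu_c)$. An orbit equivalence invariant property $P$ is \textbf{analytical} if the set of presentations $c$ such that $\RR_c$ has $P$ is definable without parameters in second-order arithmetic.
\end{df}

The set of all presentations is definable in this sense, and every ergodic relation is orbit equivalent to some $\RR_c$.

Theorem \ref{indep} needs two more inputs. Recall that $x\,E_0\,y$ means that $x,y\in2^\N$ differ in finitely many coordinates.

\begin{thm}[\cite{Tornquist}, \cite{IKT}]\label{Ezero}
There is a Borel map $x\mapsto a_x$ from $2^\N$ to the Polish space of pmp actions of $\mathbb F_2$ such that each $a_x$ is free and ergodic, and $a_x$ is orbit equivalent to $a_y$ iff $x\,E_0\,y$.
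\end{thm}

\begin{thm}[G\"odel, see {\cite[ch.~25]{Jech}}; Shelah \cite{Shelah84}]\label{settheory}
If $V=L$, then $\mathcal P(\N)$ has a well-order which is definable without parameters in second-order arithmetic. If ZFC is consistent, then so are the theories ``ZFC and $V=L$'' and ``ZFC and all projective sets have the Baire property''.
\end{thm}

\section{Supports, towers and powers}\label{towers}

Let $\RR$ be ergodic and put $G=[\RR]$. From now on, \textbf{definable} means defined in $G$ by a formula of the language of groups which has no parameters and \emph{does not depend on $\RR$}. Once a set has been identified with a definable subset of some $G^k$ modulo a definable equivalence relation, formulas may also quantify over that set.

We begin by recovering the measure algebra. The argument is the one used for the reconstruction theorem in \cite[\S 384]{Fremlin}, and we include it to display the formula.

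\begin{prop}\label{supports}
The relation ``$\sigma^2=1$ and $\supp g\subseteq\supp\sigma$'' is definable.
\end{prop}
\begin{proof}
Write $Z(\cdot)$ for centralisers in $G$. Let $\sigma^2=1$ and $A=\supp\sigma$, and put
\begin{align*}
V&=\{\tau\in Z(\sigma):\tau^2=1\text{ and }\tau\text{ commutes with }h\tau h\inv\text{ for all }h\in Z(\sigma)\},\\
W&=\{g^2:g\in Z(V)\}.
\end{align*}
It suffices to show that $Z(W)$ is the group of elements supported in $A$.

For a $\sigma$-invariant $B\subseteq A$, let $\sigma_B$ be equal to $\sigma$ on $B$ and to the identity elsewhere. These elements commute with each other and are permuted by $Z(\sigma)$, so they lie in $V$. Conversely, let $\tau\in V$, and suppose that $\tau x\notin\{x,\sigma x\}$ on a non-null set. By proposition \ref{basic}(iii) there is a non-null $D$ disjoint from $\tau D$ and $\sigma\tau D$, such that either $D\cap A=\emptyset$, or $D\subseteq A$ and $D\cap\sigma D=\emptyset$. Take $k\in G$ of order $3$ with support $D$. Let $h=k$ in the first case and $h=k\sigma k\sigma$ in the second. Then $h\in Z(\sigma)$ has order $3$, and its support $D\cup\sigma D$ is disjoint from that of $\tau h\tau$. So $\tau\cdot h\tau h\inv=(\tau h\tau)h\inv$ has order $3$, which is impossible for a product of two commuting involutions. Thus $V$ consists exactly of the $\sigma_B$.

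An element $g\in Z(V)$ preserves every $\sigma$-invariant subset of $A$. By proposition \ref{basic}(iii), we have $gx\in\{x,\sigma x\}$ on $A$, so $g^2$ is the identity on $A$. Hence every element supported in $A$ lies in $Z(W)$. On the other hand, $Z(V)$ contains all elements supported in $X\setminus A$, so $W$ contains those of order $3$. Their supports are all the non-null subsets of $X\setminus A$. An element of $Z(W)$ preserves each of these sets, so it is the identity on $X\setminus A$.
\end{proof}

By proposition \ref{basic}(ii), every set is the support of some $\sigma$ with $\sigma^2=1$. We therefore identify $\MAlg$ with the set of such $\sigma$ modulo equality of supports. Inclusion is definable, and hence so are the Boolean operations and the supremum and infimum of any definable family of sets. The action of $G$ on $\MAlg$ is induced by conjugation, so it is definable too. So are the map $g\mapsto\supp g$, the relation ``$g=h$ on $A$'', and the set
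$$[C]_g=\bigcup_{i\in\Z}g^iC,$$
which is the least $g$-invariant set containing $C$.

\begin{df}
Let $g\in G$, let $C$ be non-null and let $n\in\N$. The pair $(g,C)$ is a \textbf{tower} of \textbf{height} $n$ if the sets $C,gC,\ldots,g^{n-1}C$ are disjoint and $g^n=\mathrm{id}$ on $C$.

For arbitrary pairs in $G\times\MAlg$, we write $(g,C)\approx(g',C')$ if there are $h\in G$ and a non-null $D\subseteq C$ such that $hD\subseteq C'$ and $hg=g'h$ on $[D]_g$.
\end{df}

The relation $\approx$ is definable. The next proposition shows that a single formula recognises the towers of all heights.

\begin{prop}\label{deftower}
Two towers have the same height iff they are related by $\approx$. Moreover, the set of towers is definable.
\end{prop}
\begin{proof}
If $h$ and $D$ witness $(g,C)\approx(g',C')$, then $\per_{g'}(hx)=\per_g(x)$ on $D$. So related towers have the same height.

Conversely, let $(g,C)$ and $(g',C')$ be towers of height $n$. By non-singularity, if $D\subseteq C$ has small enough positive measure, then
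$$D'=C'\setminus\bigcup_{0\leq i,j<n}(g')^{-j}g^iD$$
is non-null. The sets $[D]_g$ and $[D']_{g'}$ are disjoint. After shrinking $D$ and $D'$, we have a partial isomorphism $\varphi:D\to D'$. Let $h$ exchange $g^ix$ and $(g')^i\varphi(x)$ for $x\in D$ and $0\leq i<n$, and fix all other points. Then $h$ and $D$ witness $(g,C)\approx(g',C')$.

We now check that, for $C$ non-null, $(g,C)$ is a tower iff the following definable conditions hold:
\begin{enumerate}[(a)]
\item $[D]_g\cap C=D$ for all $D\subseteq C$;
\item if $S\subseteq[C]_g$ and $gS\subseteq S$, then $gS=S$;
\item $(g,D)\approx(g,D')$ for all non-null $D,D'\subseteq C$.
\end{enumerate}
A tower clearly satisfies (a) and (b), and it satisfies (c) by the first part of the proof. Assume conversely that (a), (b) and (c) hold. For each $i\in\Z$, the set of $x\in C$ with $g^ix\in C\setminus\{x\}$ is null: otherwise proposition \ref{basic}(iii) gives a non-null $D\subseteq C$ with $g^iD\subseteq C\setminus D$, contradicting (a). So $C$ meets each $g$-orbit at most once. Let $C_\infty$ be the set of points of $C$ with infinite orbit, and $S=\bigcup_{i\geq0}g^iC_\infty$. Then $gS=S\setminus C_\infty$, so $C_\infty$ is null by (b). By (c), $\per_g$ is constant on $C$. Hence $(g,C)$ is a tower.
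\end{proof}

We identify $\N$ with the set of towers modulo $\approx$. These integers can be used as exponents. To see this, we close a finite piece of orbit into a cycle, as in the passage from pre-$p$-cycles to $p$-cycles in \cite[sec.~2]{LM}.

\begin{prop}\label{powers}
The set of aperiodic elements is definable, and so is the map $(g,n,A)\mapsto g^nA$, for $g$ aperiodic, $n\in\N$ and $A\in\MAlg$.
\end{prop}
\begin{proof}
By proposition \ref{basic}(iii), for all $g\in G$ and $n\in\N$ we have
\begin{equation}\label{period}
\{x:\per_g(x)=n\}=\sup\{C:(g,C)\text{ is a tower of height }n\}.
\end{equation}
So this set is a definable function of $(g,n)$. In particular, both periodicity and aperiodicity are definable.

Let $\psi(g,n,C,D)$ say that there is $k\in G$ such that $(k,C)$ is a tower of height $n$, that $k=g$ on $[C]_k\setminus k\inv C$, and that $D=gk\inv C$. If this holds, then $k\inv C=k^{n-1}C=g^{n-1}C$, so $D=g^nC$.

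Conversely, suppose that $C$ is non-null and that $C,gC,\ldots,g^{n-1}C$ are disjoint. Then $\psi(g,n,C,g^nC)$ is witnessed by
$$k(x)=\begin{cases}gx&\text{if }x\in g^iC\text{ with }0\leq i<n-1,\\ g^{1-n}x&\text{if }x\in g^{n-1}C,\\ x&\text{otherwise.}\end{cases}$$
If $g$ is aperiodic, every non-null set contains such a $C$, by proposition \ref{basic}(iii). Hence $g^nA=\sup\{D:\psi(g,n,C,D)\text{ for some }C\subseteq A\}$.
\end{proof}

Next we code sets of integers by cycle types, a device familiar from the model theory of infinite symmetric groups \cite{McKenzie}, \cite{Shelah73}. For $g\in G$, let $S(g)\subseteq\N$ be the set of heights of the towers of the form $(g,C)$.

\begin{prop}\label{arith}
The map $S:G\to\mathcal P(\N)$ is onto. The relation $n\in S(g)$ is definable, and so are addition and multiplication on $\N$.
\end{prop}
\begin{proof}
The relation $n\in S(g)$ is definable by proposition \ref{deftower}. Aperiodic elements exist by theorem \ref{generator}, and they code the empty set. If $I\subseteq\N$ is not empty, partition $X$ into non-null sets $(A_n)_{n\in I}$. Proposition \ref{basic}(ii) gives $g$ with $\per_g=n$ on each $A_n$, so that $S(g)=I$.

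We have $l+m=n$ iff $g^l(g^mA)=g^nA$ for every aperiodic $g$ and every $A$. So addition is definable, by proposition \ref{powers}. Next, $m$ divides $n$ iff $n$ belongs to every subset of $\N$ which contains $m$ and is closed under adding $m$. The least common multiple of $n$ and $n+1$ is $n^2+n$, so squaring is definable. Finally, the identity $(m+n)^2=m^2+n^2+2mn$ defines the product.
\end{proof}

Thus every formula of second-order arithmetic translates into a formula about $G$ with the same meaning. Coding $\Z$ in $\N$, we may also allow $n\in\Z$ in proposition \ref{powers}.

\section{Proof of the theorems}\label{theproof}

We start with theorem \ref{thethm}. One direction is immediate. Given a sentence $\phi$, the statement $[\RR_c]\models\phi$ is obtained by letting the variables of $\phi$ range over the Borel automorphisms of $Y$ whose graph lies in $\RR_c$, and by reading equality as equality $\nu_c$-almost everywhere. This is a formula of second-order arithmetic in the variable $c$.\\

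For the other direction, we make $G=[\RR]$ recognise a presentation of $\RR$. Let $T\in G$ be aperiodic and $U\in G$ be periodic. They define a map
$$\pi=\pi_{T,U}:X\to Y,\qquad \pi(x)=\big(\per_U(T^ix)\big)_{i\in\Z}.$$
For a finite partial function $s$ from $\Z$ to $\N$, let $Y_s\subseteq Y$ be the corresponding cylinder. Every $G_\delta$ subset of $Y$ has the form $E=\bigcap_{k\in\N}\bigcup_{(k,s)\in e}Y_s$, for a set $e$ of pairs which we code by a subset of $\N$. In $\MAlg$ we have
$$\pi\inv E=\inf_{k\in\N}\ \sup_{(k,s)\in e}\ \inf_{i\in\mathrm{dom}\,s}\ T^{-i}\{x:\per_U(x)=s(i)\}.$$
By \eqref{period} and propositions \ref{powers} and \ref{arith}, this is a definable function of $(T,U,e)$. So formulas about $G$ may quantify over the $G_\delta$ subsets of $Y$ and refer to their preimages under $\pi$.

Let $c$ be a presentation. Say that $g\in G$ \textbf{matches} $\delta\in[\RR_c]$ if $g(\pi\inv E)=\pi\inv F$ whenever $E$ and $F$ are $G_\delta$ sets with $\nu_c(\delta E\bigtriangleup F)=0$. Say that $(T,U)$ \textbf{realises} $c$ if $T$ is aperiodic, $U$ is periodic, and:
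\begin{enumerate}[(a)]
\item for every $G_\delta$ set $E$, the set $\pi\inv E$ is null iff $\nu_c(E)=0$;
\item every element of $\MAlg$ is of the form $\pi\inv E$ for some $G_\delta$ set $E$;
\item every $g\in G$ matches some $\delta\in[\RR_c]$, and every $\delta\in[\RR_c]$ is matched by some $g\in G$.
\end{enumerate}
Here $c$, $\delta$, $E$ and $F$ are handled inside second-order arithmetic, so ``$c$ is a presentation and $(T,U)$ realises $c$'' is a definable relation.

\begin{claim}
Some pair realises some presentation. If $(T,U)$ realises $c$, then $\RR$ is orbit equivalent to $\RR_c$.
\end{claim}
\begin{proof}
We use throughout that, for a given probability measure on $Y$, every Borel set is contained in a $G_\delta$ set of the same measure.

Take $T$ and $f$ as in theorem \ref{generator}. Applying proposition \ref{basic}(ii) to each non-null level set of $f$, we get $U\in G$ with $\per_U=f$. Then $\pi=\pi_{T,U}$ is injective on a conull Borel set $X_0$, which we may take to be $\RR$-saturated. So $\pi$ is a Borel isomorphism from $X_0$ onto the Borel set $\pi(X_0)$. Let $(g_k)$ be a sequence of Borel automorphisms generating $\RR$, and let $\gamma_k$ be equal to $\pi g_k\pi\inv$ on $\pi(X_0)$ and to the identity elsewhere. The measure $\pi_*\mu$ and the sequence $(\gamma_k)$ give a presentation $c$, and $\pi$ is a measure-preserving orbit equivalence from $\RR$ to $\RR_c$. Conditions (a), (b) and (c) follow.

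Now suppose that some pair $(T,U)$ realises a presentation $c$. By (a), the measures $\pi_*\mu$ and $\nu_c$ have the same null sets. Applying (b) to a countable family of Borel sets separating the points of $X$, we see that $\pi$ is injective on a conull set. So $\pi$ is a Borel bijection between conull sets which respects the measure classes. If $g$ matches $\delta$, then $\pi g\pi\inv$ and $\delta$ induce the same automorphism of the measure algebra of $\nu_c$, so they agree almost everywhere. Condition (c) thus says that $\pi[\RR]\pi\inv=[\RR_c]$. Each of the two relations is generated by countably many elements of its full group, so after discarding a null set, $\pi$ carries $\RR$ to $\RR_c$.
\end{proof}

Let $P$ be an analytical invariant property, and let $\phi$ be the sentence
$$\text{``there are $T$, $U$ and a presentation $c$ such that $(T,U)$ realises $c$ and $\RR_c$ has $P$''.}$$
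By proposition \ref{arith} and the discussion above, this is a sentence of the language of groups which does not depend on $\RR$. By the claim and the invariance of $P$, it holds in $[\RR]$ iff $\RR$ has $P$. This proves theorem \ref{thethm}.

\begin{proof}[Proof of corollary \ref{corcost}]
Fix a rational $q$, and consider the following statement about $c$: the relation $\RR_c$ preserves a probability measure $\nu$ equivalent to $\nu_c$, and is generated on a conull set by a sequence of partial isomorphisms whose domains have total $\nu$-measure less than $q$. This defines an analytical invariant property, which for pmp relations says that the cost is less than $q$. So the theory of the full group determines the cost. A free pmp action of $\mathbb F_n$ has cost $n$ \cite[cor.~1]{Gab}.
\end{proof}

\begin{proof}[Proof of corollary \ref{corbern}]
The word problem of $\Gamma$ is recursively enumerable, so there is a bijection between $\Gamma$ and $\Z$ under which the group law is definable in arithmetic. This identifies $Y$ with $\N^\Gamma$. The shift action and the uniform product measure on $\{1,2\}^\Gamma$ then give a presentation $c_0$ which is definable without parameters. The statement ``$\RR_c$ is orbit equivalent to $\RR_{c_0}$'' asserts the existence of a Borel map with definable properties, so theorem \ref{thethm} applies to it.
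\end{proof}

It remains to prove theorem \ref{indep}. The use of a definable well-order in part (i) follows Ajtai's argument for second-order equivalence of countable structures \cite{Ajtai}.

\begin{proof}[Proof of theorem \ref{indep}]
(i) Assume $V=L$, and fix the well-order given by theorem \ref{settheory}. For an ergodic $\RR$, let $c(\RR)\subseteq\N$ be the least presentation of a relation orbit equivalent to $\RR$. For each $n\in\N$, the property ``$n\in c(\RR)$'' is invariant and analytical, so by theorem \ref{thethm} it is expressed by a sentence about $[\RR]$. If $[\RR]$ and $[\RR']$ are elementarily equivalent, it follows that $c(\RR)=c(\RR')$. Hence $\RR$ and $\RR'$ are orbit equivalent.

(ii) Let $\RR^x$ be the orbit equivalence relation of the action $a_x$ of theorem \ref{Ezero}. For each sentence $\phi$, put
$$B_\phi=\{x\in2^\N:[\RR^x]\models\phi\}.$$
This set is projective, by the easy direction of theorem \ref{thethm} and because $x\mapsto a_x$ is Borel. So it has the Baire property. It is also $E_0$-invariant, since orbit equivalent relations have isomorphic full groups. By the topological zero-one law \cite[8.47]{Kechris}, one of $B_\phi$ and $B_{\neg\phi}$ is comeager. There are countably many sentences, so the theory of $[\RR^x]$ is constant on a comeager set of parameters $x$. The relation $E_0$ is meager in $2^\N\times2^\N$, so by Mycielski's theorem \cite[19.1]{Kechris} this comeager set contains a Cantor set of pairwise $E_0$-inequivalent points. The corresponding actions are as required.

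The independence of $(*)$ now follows from the consistency statements in theorem \ref{settheory}.
\end{proof}

\begin{rmq}
The restriction to ergodic relations in $(*)$ is necessary, already in ZFC. By Gaboriau's induction formula \cite{Gab}, every real number $r\geq1$ is the cost of an ergodic pmp relation. The space of complete theories is compact and metrisable, so corollary \ref{corcost} gives ergodic pmp relations $\RR_1,\RR_2,\ldots,\RR_\infty$ with pairwise distinct costs such that the theories of the $[\RR_n]$ converge to that of $[\RR_\infty]$. By the Feferman--Vaught theorem \cite{FV}, the theory of a direct product depends only on how many factors satisfy each sentence, all infinite numbers being identified. So $\prod_{n<\infty}[\RR_n]$ and $\prod_{n\leq\infty}[\RR_n]$ are elementarily equivalent. They are the full groups of two disjoint unions which are not orbit equivalent, since only the second has an ergodic component with the cost of $\RR_\infty$.
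\end{rmq}

\begin{thebibliography}{HKNR25}

\bibitem[Ajt79]{Ajtai} M. Ajtai. Isomorphism and higher order equivalence. \emph{Ann. Math. Logic} 16, 1979.

\bibitem[Dye63]{Dye} H. A. Dye. On groups of measure preserving transformations. II. \emph{Amer. J. Math.} 85, 1963.

\bibitem[FM77]{FM} J. Feldman and C. C. Moore. Ergodic equivalence relations, cohomology, and von Neumann algebras. I. \emph{Trans. Amer. Math. Soc.} 234, 1977.

\bibitem[Fre02]{Fremlin} D. H. Fremlin. \emph{Measure Theory, vol.~3: Measure Algebras}. Torres Fremlin, 2002.

\bibitem[FV59]{FV} S. Feferman and R. L. Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.} 47, 1959.

\bibitem[Gab00]{Gab} D. Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. \emph{Invent. Math.} 139, 2000.

\bibitem[HKNR25]{HKNR} J. E. Hanson, T. Koberda, J. de la Nuez Gonz\'alez and C. Rosendal. Set theory, logic, and homeomorphism groups of manifolds. Preprint, 2025.

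\bibitem[IKT09]{IKT} A. Ioana, A. S. Kechris and T. Tsankov. Subequivalence relations and positive-definite functions. \emph{Groups Geom. Dyn.} 3, 2009.

\bibitem[Jec03]{Jech} T. Jech. \emph{Set Theory}, third edition. Springer, 2003.

\bibitem[JKL02]{JKL} S. Jackson, A. S. Kechris and A. Louveau. Countable Borel equivalence relations. \emph{J. Math. Log.} 2, 2002.

\bibitem[Kec95]{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[KKN25]{KKN} S.-h. Kim, T. Koberda and J. de la Nuez Gonz\'alez. First order rigidity of homeomorphism groups of manifolds. \emph{Commun. Amer. Math. Soc.} 5, 2025.

\bibitem[KT10]{KT} J. Kittrell and T. Tsankov. Topological properties of full groups. \emph{Ergodic Theory Dynam. Systems} 30, 2010.

\bibitem[LM14]{LM} F. Le Ma\^itre. The number of topological generators for full groups of ergodic equivalence relations. \emph{Invent. Math.} 198, 2014.

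\bibitem[McK71]{McKenzie} R. McKenzie. On elementary types of symmetric groups. \emph{Algebra Universalis} 1, 1971.

\bibitem[Rub89]{Rubin} M. Rubin. On the reconstruction of topological spaces from their groups of homeomorphisms. \emph{Trans. Amer. Math. Soc.} 312, 1989.

\bibitem[She73]{Shelah73} S. Shelah. First order theory of permutation groups. \emph{Israel J. Math.} 14, 1973.

\bibitem[She84]{Shelah84} S. Shelah. Can you take Solovay's inaccessible away? \emph{Israel J. Math.} 48, 1984.

\bibitem[T\"or06]{Tornquist} A. T\"ornquist. Orbit equivalence and actions of $\mathbb F_n$. \emph{J. Symbolic Logic} 71, 2006.

\end{thebibliography}

\end{document}
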